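\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Differentiability and range of isotropic positive definite functions on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a positive definite function of the geodesic distance on a complete $d$-dimensional Riemannian manifold belongs locally to the Wiener class of order $(d-1)/2$. On every closed manifold this is the only local restriction between zero and the injectivity radius. Beyond the injectivity radius the function must be constant. This holds on every complete manifold if the H\"older exponent at the origin exceeds $1/2$, a bound that is sharp for surfaces. For $d\ge3$ it holds with no condition at the origin on generic closed manifolds, on manifolds without conjugate points and on compact symmetric spaces.
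\end{abstract}

\section{Introduction}

Let $M$ be a complete, connected, smooth Riemannian manifold without boundary, of dimension $d\ge2$. We write $\rho$ for its geodesic distance, $\inj M$ for its injectivity radius and $\diam M\le\infty$ for its diameter. The class $\Psi(M)$ is formed by the continuous real functions $\psi$ on the range of $\rho$ that satisfy
\[
\sum_{i,j=1}^n c_ic_j\,\psi(\rho(x_i,x_j))\ge0
\]
for all $x_1,\dots,x_n\in M$ and $c_1,\dots,c_n\in\R$. These are the isotropic covariance functions of spatial statistics, and the radial kernels of approximation theory and machine learning.

Members of $\Psi(\R^d)$ have $\lfloor(d-1)/2\rfloor$ continuous derivatives away from zero (Schoenberg, 1938). Ziegel (2014) proved the same for the sphere, with optimality in odd dimensions; see Ge (2026) for even dimensions. These results rest on expansions in spherical functions, which a general manifold does not have. There, attention has centred on particular models. Feragen et al.\ (2015) showed that the Gaussian kernel is valid at all scales only on Euclidean space. It is valid at no scale on compact symmetric spaces (Da Costa et al., 2023) or on closed manifolds that are not simply connected (Li, 2023). Venet (2016) showed that cylinders, and more general products, carry no fractional Brownian field. We consider the whole class $\Psi(M)$.

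For an open interval $I$, the \emph{Wiener class} $A^s(I)$ consists of the continuous functions $f$ with
\[
\int_\R(1+|\lambda|)^s\,|\widehat{\chi f}(\lambda)|\,d\lambda<\infty\quad\text{for all }\chi\in C_c^\infty(I).
\]
Such a function has $\lfloor s\rfloor$ continuous derivatives, the last of which is locally H\"older continuous of order $s-\lfloor s\rfloor$. Our first two results, proved in Section \ref{sec:diff}, show that the Schoenberg--Ziegel theorem needs no symmetry, and give its exact form.

\begin{thm}\label{thm:diff}
Every $\psi\in\Psi(M)$ belongs to $A^{(d-1)/2}(0,\diam M)$.
\end{thm}

\begin{thm}\label{thm:conv}
Let $M$ be closed, let $\delta>0$, and let $f\in A^{(d-1)/2}(0,\inj M)$ be real with compact support. Then some $\psi\in\Psi(M)$ agrees with $f$ outside $[0,\delta]$.
\end{thm}

Thus the germs of $\Psi(M)$ at a point $c\in(0,\inj M)$ are the same for all closed manifolds of dimension $d$. The germ $(r-c)_+^{(2d-1)/4}$ shows that no further derivative can be guaranteed on any of them. Beyond the injectivity radius the answer is entirely different, as we show in Section \ref{sec:const}.

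\begin{thm}\label{thm:const}
A function $\psi\in\Psi(M)$ is constant on $(\inj M,\diam M)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\psi(0)-\psi(r)=O(r^\alpha)$ as $r\to0$, for some $\alpha>1/2$.
\item[(b)] $d\ge3$, and $M$ has no conjugate points or is a compact symmetric space.
\item[(c)] $d\ge3$, $M$ is closed, and the metric lies in a certain residual subset of the space of $C^\infty$ metrics. This subset does not depend on $\psi$.
\end{enumerate}
\end{thm}

No monotonicity is assumed, and no smoothness away from zero. For $d=2$, part (a) fails with $\alpha=1/2$, and part (c) fails as well; see Proposition \ref{prop:sharp}. We do not know whether the conclusion holds for every metric and every $\psi$ when $d\ge3$. Nor do we determine the germs at the single point $\inj M$.

In cases (b) and (c), an isotropic covariance can therefore vary only within the injectivity radius. This applies to hyperbolic manifolds, Grassmannians and compact Lie groups with bi-invariant metrics, in dimension at least three. If $\inj M<\diam M$, it excludes every Mat\'ern, Cauchy and powered exponential model, whatever the parameters. It also excludes fractional Brownian fields of every index $H>0$, since their existence would put $\exp(-r^{2H})$ in $\Psi(M)$.

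Part (a) explains the special role of spheres. A closed manifold that admits a strictly decreasing $\psi$ as in (a) has $\inj M=\diam M$. By the metric Blaschke theorem of the preprint OpenAI (2026), which is not used elsewhere in this paper, it is then a compact symmetric space of rank one. Conversely, each of these spaces admits $\psi(r)=1+\cos(\pi r/\diam M)$.

\section{Minimising geodesics with common endpoints}

Geodesics have unit speed, and a \emph{minimiser} is a minimising geodesic. Let $\cS\subset M\times M$ be the set of pairs joined by at least two minimisers. For a unit vector $v$, let $c(v)\in(0,\infty]$ be the cut time of the geodesic $\gamma$ with $\gamma'(0)=v$. Recall that $c$ is continuous, that $\inf c=\inj M$ and $\sup c=\diam M$, and that $c(-\gamma'(c(v)))=c(v)$ when $c(v)$ is finite.

Let $\ell=\rho(x,y)>0$. In charts at $x$ and $y$ we have, as $\eps\downarrow0$,
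\begin{equation}\label{eq:first}
\rho(x+\eps a,y+\eps b)=\ell+\eps\Lambda(a,b)+o(\eps),\qquad
\Lambda(a,b)=\min_\gamma\{\br{\gamma'(\ell),b}-\br{\gamma'(0),a}\},
\end{equation}
where $\gamma$ runs over the minimisers from $x$ to $y$. The upper bound is the first variation formula. For the lower bound, apply that formula to minimisers between the displaced points and pass to convergent subsequences.

\begin{lem}\label{lem:mixed}
Let $(x,y)\in\cS$. Then $\Lambda(a,b)\ne\Lambda(a,0)+\Lambda(0,b)$ for some $a,b$. Moreover, for every $N\ge1$ there are $\varphi_1,\varphi_2\in C_c^\infty(\R^d)$, with vanishing moments of all orders below $N$, such that $\iint\Lambda(a,b)\varphi_1(a)\varphi_2(b)\,da\,db\ne0$.
\end{lem}
\begin{proof}
For distinct minimisers $\gamma_1,\gamma_2$ take $a=\gamma_1'(0)$ and $b=-\gamma_2'(\ell)$. Then $\Lambda(a,0)=\Lambda(0,b)=-1$, while $\Lambda(a,b)=-2$ would force $\gamma_1=\gamma_2$.

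Suppose that all the integrals vanish. Then $b\mapsto\int\Lambda(a,b)\varphi_1(a)\,da$ is a polynomial. It is bounded, because $\Lambda$ is Lipschitz and $\int\varphi_1=0$, so it is constant. Hence $a\mapsto\Lambda(a,b)-\Lambda(a,0)$ is a bounded polynomial too, which contradicts the first assertion.
\end{proof}

\begin{prop}\label{prop:levels}
For each nonempty open interval $I\subset(\inj M,\diam M)$ there are a point $x$ and a bounded open interval $J\subset I$, $J\ne\emptyset$, such that every $r\in J$ equals $\rho(x,y)$ for some $y$ with $(x,y)\in\cS$.
\end{prop}
\begin{proof}
We first find $x$ such that $c$ is nonconstant on the unit sphere $S_xM$ and takes a value in $I$ there. Suppose that there is none. Then, for each $r\in I$, the set $M_r$ of base points of vectors with cut time $r$ is nonempty, and $c\equiv r$ on $S_xM$ for $x\in M_r$. In particular, $r=\max_y\rho(x,y)$ for $x\in M_r$. This maximum is $1$-Lipschitz in $x$, so for $r<r'$ in $I$ the sets $M_{r'}$ and $M_r$ are at least $r'-r$ apart.

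Let $\gamma$ be a geodesic with $\gamma(0)\in M_{r'}$ and $\gamma(t)\in M_r$, where $t>0$. By the symmetry of cut times, $\gamma(r')\in M_{r'}$ and $\gamma(t+r)\in M_r$. These points are at distance at most $t-(r'-r)$. The distance can thus be reduced by $r'-r$ indefinitely, which is absurd.

As $S_xM$ is connected, there is a bounded open interval $J\subset I$ contained in $c(S_xM)$. Let $r\in J$, and suppose that each point of $\Sigma=\{y:\rho(x,y)=r\}$ is reached from $x$ by only one minimiser. Then $v\mapsto\exp_x(rv)$ is a homeomorphism from the compact set $A=\{v\in S_xM:c(v)\ge r\}$ onto $\Sigma$. At $y\in\Sigma$, choose coordinates in which the minimiser arrives with velocity $\partial_d$. Minimisers to nearby points arrive with nearby velocities, so by \eqref{eq:first} the right derivative of $\rho(x,\cdot)$ along $\partial_d$ is at least $1/2$ near $y$. Hence $\Sigma$ is locally the graph of a continuous function of $d-1$ variables. By invariance of domain, $A$ is open in $S_xM$. This is impossible, since $A$ is also closed, nonempty and proper.
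\end{proof}

\begin{lem}\label{lem:hyp}
Let $(x,y)\in\cS$, and suppose that $y$ is not conjugate to $x$ along any minimiser. Then every neighbourhood of $y$ contains a smooth hypersurface $S$ with $\{x\}\times S\subset\cS$.
\end{lem}
\begin{proof}
By the inverse function theorem there are finitely many minimisers, and $\rho(x,\cdot)=\min_i\rho_i$ near $y$. Here the $\rho_i$ are the smooth lengths of the continued geodesics, and the $v_i=\nabla\rho_i(y)$ are distinct unit vectors. Let $[v_1,v_2]$ be an edge of their convex hull. Choose $b$ with $\br{b,v_1}=\br{b,v_2}<\br{b,v_i}$ for $i>2$. The hypersurface $\{\rho_1=\rho_2\}$ contains a curve $y+tb+O(t^2)$. For small $t>0$ we have $\rho_1=\rho_2<\rho_i$, $i>2$, on this curve, and hence on a piece of the hypersurface.
\end{proof}

The next two lemmas supply such pairs. The first is classical; cf.\ Hartman (1964).

\begin{lem}\label{lem:sard}
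Let $d=2$ and $x\in M$. The lengths of the minimisers from $x$ that end at a conjugate point form a null set.
\end{lem}
\begin{proof}
Let $t(\theta)$ be the first conjugate time of the geodesic $\gamma_\theta$ leaving $x$ at angle $\theta$. It is smooth on the open set where it is finite, and $q(\theta)=\gamma_\theta(t(\theta))$ satisfies $q'=t'\gamma_\theta'(t)$. Suppose that $\gamma_\theta$ minimises up to $q(\theta)$ and that $t'(\theta)\ne0$. Take $\theta_1$ near $\theta$ with $t(\theta_1)<t(\theta)$. Follow $\gamma_{\theta_1}$ to $q(\theta_1)$, and then $q$ to $q(\theta)$. This curve has length $t(\theta)$, so it is a geodesic. It starts like $\gamma_{\theta_1}$ and ends like $\gamma_\theta$, a contradiction. The lengths in question are therefore critical values of $t$, and Sard's theorem applies.
\end{proof}

\begin{lem}\label{lem:generic}
For a residual set of metrics on a closed manifold, the distances of pairs as in Lemma \ref{lem:hyp} are dense in $(\inj M,\diam M)$.
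\end{lem}
\begin{proof}
For an open interval $J$ with rational endpoints, let $O_J$ be the set of metrics for which some pair with distance in $J$ has exactly two minimisers, both nonconjugate. This set is open: near such a pair $\rho=\min(\rho_1,\rho_2)$, the difference $\rho_1-\rho_2$ changes sign, and both properties persist. We show that a metric $g$ with $J\subset(\inj M,\diam M)$ lies in the closure of $O_J$. The complement of the countably many nowhere dense sets $\partial O_J$ is then as required.

By Proposition \ref{prop:levels}, there are distinct minimisers $\gamma_1,\gamma_2$ with common endpoints and length in $J$. Let $h\ge0$ be smooth, vanish exactly on $\gamma_1\cup\gamma_2$, and have positive definite normal Hessian at the two midpoints. For the metric $(1+th)g$ with $t>0$, the $\gamma_i$ are the only minimisers between their endpoints. Their index forms, which were nonnegative, increase by $\frac t2\int\operatorname{Hess}h(V,V)$. A null vector of a new form is thus an old normal Jacobi field vanishing at the initial point and at the midpoint, and so it is zero. Hence $(1+th)g\in O_J$.
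\end{proof}

\section{Differentiability}\label{sec:diff}

We write $\br s=(1+s^2)^{1/2}$ and $P=\sqrt{-\Delta}$, and we identify operators on $L^2(M)$ with their kernels. For $\psi\in\Psi(M)$ there is a continuous map $X$ from $M$ to a separable real Hilbert space with $\br{X(x),X(y)}=\psi(\rho(x,y))$. Put
\[
\omega(\eps)=\sup_{r\le\eps}\{\psi(0)-\psi(r)\}.
\]
Then $\|X(x)-X(y)\|^2\le2\omega(\rho(x,y))$. Subdividing a minimiser shows that
\begin{equation}\label{eq:doubling}
\omega(t\eps)\le(1+t)^2\omega(\eps),\qquad t>0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:diff}}

We recover $\psi$ by averaging its kernel over pairs at a given distance. A similar mechanism underlies the regularity of distance measures in Mattila and Sj\"olin (1999).

Let $\Omega$ be the open set of pairs $x\ne y$ with $y$ outside the cut locus of $x$. On $\Omega$ the function $\rho$ is smooth, $|\nabla_x\rho|=|\nabla_y\rho|=1$, and $\partial_x\partial_y\rho$ has rank $d-1$. For $a\in C_c^\infty(\Omega)$ let $T_\lambda$ have the kernel $e^{i\lambda\rho}a$. By the theorem of H\"ormander (1973), applied with one coordinate of $x$ and one of $y$ frozen, the rank condition gives $\|T_\lambda\|\lesssim\br\lambda^{-(d-1)/2}$. The constant is uniform for $a$ in bounded subsets of $C_c^\infty(\Omega)$ and under small smooth changes of the phase.

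\begin{lem}\label{lem:osc}
For every $N$, all $\lambda\in\R$ and all $h\in L^2(M)$,
\[
|\br{T_\lambda h,h}|\le C_N\br\lambda^{-(d-1)/2}\,\|\br{P-|\lambda|}^{-N}h\|^2.
\]
\end{lem}
\begin{proof}
Let $R=\br\lambda^{-1}(\Delta+\lambda^2)+i$. Since $|\nabla\rho|=1$, applying $R$ to $e^{i\lambda\rho}a$ in either variable gives $e^{i\lambda\rho}a_\lambda$, with $a_\lambda$ bounded in $C_c^\infty(\Omega)$. Hence $\|R^NT_\lambda R^N\|\lesssim\br\lambda^{-(d-1)/2}$. By the spectral theorem, $|R|\gtrsim\br{P-|\lambda|}$.
\end{proof}

Theorem \ref{thm:diff} is the case $\beta=0$ of the following statement.

\begin{prop}\label{prop:reg}
Let $\psi\in\Psi(M)$. Suppose that $\beta=0$, or that $\omega(\eps)=O(\eps^\alpha)$ and $0<\beta<\alpha\le1$. Then $\psi\in A^{(d-1)/2+\beta}(0,\diam M)$. In the second case, if $d\ge3$, then for small $r$ and $s,s'\in[r/2,2r]$,
\begin{equation}\label{eq:scale}
|\psi'(s)|\lesssim r^{\alpha-1},\qquad|\psi'(s)-\psi'(s')|\lesssim r^{\alpha-1-\beta}|s-s'|^\beta.
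\end{equation}
\end{prop}
\begin{proof}
Let $0<r_0<\diam M$. A segment of a longer minimiser gives a pair in $\Omega$ at distance $r_0$. Choose $0\le b\in C_c^\infty(\Omega)$ positive at this pair. The image of $b\,dx\,dy$ under the submersion $\rho$ has a smooth density $p$, with $p(r_0)>0$. For a cutoff $\chi$ supported near $r_0$, put $a=b\cdot(\chi/p)\circ\rho$. Let $\zeta\in C_c^\infty(M)$ equal $1$ on both projections of the support of $b$, and let $h_n$ be the coordinates of $\zeta X$ in an orthonormal basis. Then
\[
\int e^{i\lambda r}\chi(r)\psi(r)\,dr=\iint e^{i\lambda\rho}a\,\psi(\rho)\,dx\,dy=\sum_n\br{T_\lambda h_n,h_n}.
\]
Since $\int\br\lambda^\beta\br{s-|\lambda|}^{-4}d\lambda\lesssim\br s^\beta$, Lemma \ref{lem:osc} gives
\[
\int\br\lambda^{(d-1)/2+\beta}|\widehat{\chi\psi}(\lambda)|\,d\lambda\lesssim\sum_n\|\br P^{\beta/2}h_n\|^2.
\]
For $\beta=0$ the right side is $\psi(0)\|\zeta\|^2$. For $\beta>0$ it is bounded by a multiple of $\psi(0)$ plus finitely many Gagliardo integrals
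\[
\iint\frac{\|X(x)-X(y)\|^2}{|x-y|^{d+\beta}}\,dx\,dy
\]
over coordinate balls. These converge because $\beta<\alpha$. A partition of unity proves the first assertion.

For \eqref{eq:scale}, fix $x_0$ and repeat the argument with the distance $\rho/r$ and the map $Y=r^{-\alpha/2}(X-X(x_0))$. On the rescaled ball of radius $10$ about $x_0$, the metrics converge smoothly to the Euclidean one as $r\to0$, and $Y$ is uniformly bounded and uniformly $\alpha/2$-H\"older. So all constants are uniform. The function $u_r(t)=r^{-\alpha}(\psi(rt)-\psi(0))$ satisfies
\[
u_r(\rho(x,y)/r)=\br{Y(x),Y(y)}-\tfrac12\|Y(x)\|^2-\tfrac12\|Y(y)\|^2.
\]
Each of the last two terms contributes $O(\br\lambda^{-N})$ for every $N$, by integration by parts in the variable on which it does not depend. Thus $u_r$ is bounded in $C^{1,\beta}[1/2,2]$, which is \eqref{eq:scale}.
\end{proof}

For example, if $0<c<\diam M$ and $\tau>0$, then $(1-r/c)_+^\tau\in\Psi(M)$ requires $\tau\ge(d+1)/2$. Ziegel (2014) noted this for spheres of odd dimension.

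\subsection{Optimality of Theorem \ref{thm:diff}}

Let $M$ be closed. We shall dominate $f(\rho)$ by a function of $P$, and then compare that operator with a function of $\rho$ of small support. For a smooth even function $H$ put
\[
H_\nu=\Big(-\frac1{2s}\frac d{ds}\Big)^\nu H,\qquad
F[H](|z|)=(2\pi)^{-d}\int_{\R^d}H(|\xi|)e^{iz\cdot\xi}\,d\xi.
\]
Fix $0<\delta_0<\inj M$. We use the Hadamard parametrix for $\cos(tP)$ (Sogge, 2014, Chapters 2 and 3), integrated against $\hat H(t)$. It takes the following form. There are smooth functions $a_j$ on $\{\rho<\inj M\}$, with $a_0>0$ and $a_0(x,x)=1$, and for each $m$ there are $n$ and $E\in C^m([-\delta_0,\delta_0]\times M\times M)$, such that
\begin{equation}\label{eq:had}
H(P)=\sum_{j=0}^n a_j\,F[H_j](\rho)+\int\hat H(t)E(t,\cdot,\cdot)\,dt
\end{equation}
for all even integrable $H$ with $\hat H$ supported in $(-\delta_0,\delta_0)$. At $t=0$ both $\cos(tP)$ and the parametrix are the identity, so $E(0,\cdot,\cdot)=0$.

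\begin{proof}[Proof of Theorem \ref{thm:conv}]
Assume $f\ne0$. Let $N=4d$ and let $\mu\ge1$ be large. Implicit constants do not depend on $\mu$. Define the positive even function
\[
w(s)=\int|\hat f(\lambda)|\,\br\lambda^{-(d-1)/2}\br{(s-\lambda)/\mu}^{-N}d\lambda.
\]
The hypothesis on $f$ gives $\int w(s)\br s^{d-1}ds<\infty$. If $\chi\in C_c^\infty(0,\inj M)$ equals $1$ on the support of $f$, then $f(\rho)=(2\pi)^{-1}\int\hat f(\lambda)e^{i\lambda\rho}\chi(\rho)\,d\lambda$. By Lemma \ref{lem:osc}, $f(\rho)\ge-Cw(P)$ as operators.

Let $k\ge0$ be a nonzero even Schwartz function with $\hat k$ supported in $[-1,1]$, and put $G=w*\mu^{-1}k(\cdot/\mu)$. By Peetre's inequality, $G\asymp w$ and
\begin{equation}\label{eq:temp}
G(s)\lesssim\br{(s-s')/\mu}^NG(s'),\qquad|G^{(j)}|\lesssim\mu^{-j}G.
\end{equation}
Using Taylor's formula and the evenness of $G$ for $|s|\le\mu$, we deduce that
\begin{equation}\label{eq:Gnu}
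|G_\nu(s)|+\mu|G_\nu'(s)|\lesssim\mu^{-\nu}(\mu+|s|)^{-\nu}G(s).
\end{equation}
The functions $F_\nu=F[G_\nu]$ are continuous. By the Paley--Wiener theorem they are supported in $[0,1/\mu]$.

Put $\|A\|_G=\|G(P)^{-1/2}AG(P)^{-1/2}\|$, and write $A\approx B$ if $\|A-B\|_G\lesssim1/\mu$. It suffices to prove
\begin{equation}\label{eq:goal}
F_0(\rho)\approx G(P).
\end{equation}
Indeed, $F_0(\rho)\ge G(P)/2$ then holds for some $\mu>1/\delta$. For large $C'$, the function $\psi=f+C'F_0$ gives the continuous kernel of a nonnegative operator, and so $\psi\in\Psi(M)$.

Since $G(s)\gtrsim G(0)\br s^{-N}$, every kernel satisfies $\|A\|_G\lesssim\|A\|_{C^N}/G(0)$. We apply this twice. First take $m=3N+3$ in \eqref{eq:had}, write $E=t\tilde E$, and cut $\tilde E$ off smoothly in $t$. The Fourier transform of $\tilde E$ in $t$ is $O(\br s^{-2N-2})$ in $C^N(M\times M)$. By Parseval's formula, the remainder in \eqref{eq:had} for $H=G_\nu$ has $C^N$ norm at most
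\[
C\int|G_\nu'(s)|\br s^{-2N-2}ds\lesssim G(0)/\mu.
\]
So this remainder is $\approx0$, also after multiplication by a fixed smooth function. Secondly, for $\nu>2N+d$, \eqref{eq:temp} and \eqref{eq:Gnu} give
\[
\|F_\nu(\rho)\|_{C^N}\lesssim\int|G_\nu(s)|\br s^{N+d-1}ds\lesssim G(0)\mu^{N+d-2\nu}\le G(0)/\mu.
\]
For these $\nu$ we therefore have
\begin{equation}\label{eq:ind}
b\cdot F_\nu(\rho)\approx0\quad\text{for every }b\in C^\infty(M\times M),
\end{equation}
where the dot denotes the pointwise product of kernels.

Let $b_0$ be smooth and equal to $1/a_0$ on $\{\rho\le\delta_0\}$. Applying \eqref{eq:had} to $G_\nu$ gives
\[
b\cdot F_\nu(\rho)\approx bb_0\cdot G_\nu(P)-\sum_{j=1}^n bb_0a_j\cdot F_{\nu+j}(\rho).
\]
For $\nu\ge1$ we have $G_\nu(P)\approx0$ by \eqref{eq:Gnu}. Lemma \ref{lem:schur} below and descending induction now give \eqref{eq:ind} for all $\nu\ge1$. For $\nu=0$ and $b=1$ we obtain $F_0(\rho)\approx b_0\cdot G(P)$. As $b_0-1$ vanishes on the diagonal, the same lemma yields \eqref{eq:goal}.
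\end{proof}

\begin{lem}\label{lem:schur}
Let $G$ satisfy \eqref{eq:temp}, and let $b\in C^\infty(M\times M)$. Then $\|b\cdot A\|_G\le C_b\|A\|_G$. If $b$ vanishes on the diagonal, then $\|b\cdot G(P)\|_G\le C_b/\mu$.
\end{lem}
\begin{proof}
Let $\Pi_j$ be the spectral projection of $P$ for $[j,j+1)$, and let $u\in C^\infty(M)$ act by multiplication. The $n$-fold commutator of $u$ with $\Delta$ is a differential operator of order at most $n$. For $|j-k|\ge2$, the spectra of $\Delta$ on the ranges of $\Pi_j$ and $\Pi_k$ lie in intervals separated by a gap $\kappa\gtrsim|j-k|(1+k)$. Hence $\|\Pi_jB\Pi_k\|\le\kappa^{-1}\|\Pi_j[\Delta,B]\Pi_k\|$ for every $B$. Iterating, we obtain
\[
\|\Pi_ju\Pi_k\|\le C_n\|u\|_{C^{2n}}\br{j-k}^{-n}\quad\text{for all }j,k,n.
\]
Take $n=2N+3$. By \eqref{eq:temp} and Schur's test, $\|G(P)^{-1/2}uG(P)^{1/2}\|\lesssim\|u\|_{C^{2n}}$. This proves the first claim for $b=u(x)v(y)$. A general $b$ is a rapidly convergent sum of such products.

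Next,
\[
\Pi_j[u,G(P)]\Pi_k=\Pi_ju\Pi_k(G(P)-G(k))-(G(P)-G(k))\Pi_ju\Pi_k,
\]
and $|G(s)-G(k)|\lesssim\mu^{-1}\br{j-k}^{N+1}G(k)$ on both spectral intervals. Schur's test gives $\|[u,G(P)]\|_G\lesssim1/\mu$. A smooth function vanishing on the diagonal is a finite sum of terms $b_i(x,y)(u_i(x)-u_i(y))$, where the $u_i$ are the coordinates of an embedding of $M$. The second claim follows.
\end{proof}

\section{Constancy beyond the injectivity radius}\label{sec:const}

\subsection{Proof of Theorem \ref{thm:const}}

If $(x,y)\in\cS$ and $\psi'(\rho(x,y))\ne0$, then suitable increments of $X$ with step $\eps$ at $x$ and at $y$ have a scalar product of order $\eps$. Averaging along $\cS$ preserves this order but reduces the norms, until the Cauchy--Schwarz inequality fails. A precursor of this idea is Venet's (2016) repetition of an alternating configuration along the axis of a cylinder.

\begin{lem}\label{lem:var}
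Let $S=\R^k\times\{0\}$ in a chart, where $0\le k\le d$. Let $w\in C_c^\infty(S)$ have sufficiently small support, and let $\varphi\in C_c^\infty(\R^d)$ have vanishing moments of all orders below $N=d+3$. Then
\[
V_\eps=\int_S\int_{\R^d}w(z)\varphi(b)X(z+\eps b)\,db\,dz\quad\text{satisfies}\quad\|V_\eps\|^2\lesssim\eps^k\omega(\eps).
\]
\end{lem}
\begin{proof}
Since $\int\varphi=0$, we have, with $u=\psi-\psi(0)$,
\[
\|V_\eps\|^2=\int w(z)w(z')\varphi(b)\varphi(b')\,u\big(\rho(z+\eps b,z'+\eps b')\big)\,db\,db'\,dz\,dz'.
\]
Fix a large $L$. By a dyadic partition of unity, split $u$ into a piece supported in $[0,2L\eps]$ and pieces $u_s$ supported in $[s/2,2s]$, where $s=2^jL\eps$, $j\ge1$. The first piece forces $|z-z'|\lesssim\eps$ and contributes $O(\eps^k\omega(\eps))$. If $k=0$, the other pieces contribute nothing.

For $u_s$, substitute $z'=z+s\zeta$, and put $q=\eps b/s$ and $q'=\eps b'/s$. On the support of the integrand, $|\zeta|\asymp1$, while $s$, $q$ and $q'$ are small. Near the diagonal, $\rho(y,y')^2$ is a positive definite quadratic form in $y-y'$ with smooth coefficients. Therefore
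\[
t=s^{-1}\rho(z+sq,\,z+s\zeta+sq')
\]
has uniformly bounded derivatives in $(\zeta,q,q')$, and its radial derivative in $\zeta$ is bounded below. Taking $t$ as a variable in place of $|\zeta|$, we can write the integral over $z,z'$ as
\[
s^k\int_{1/2}^2u_s(st)B_s(t,q,q')\,dt,
\]
where the derivatives of $B_s$ in $q$ are uniformly bounded. Integration against $\varphi(b)$ annihilates the Taylor polynomial of $B_s$ in $q$ of degree $N-1$. By \eqref{eq:doubling}, the contribution of $u_s$ is
\[
\lesssim s^k\omega(2s)(\eps/s)^N\lesssim\eps^k\omega(\eps)(\eps/s)^{N-k-2},
\]
and these bounds are summable over $s$.
\end{proof}

\begin{prop}\label{prop:strata}
Let $S_1,S_2$ be smooth submanifolds of dimensions $k_1,k_2\ge0$ with $S_1\times S_2\subset\cS$. Let $\psi\in\Psi(M)$ be $C^1$ on an open interval containing $\rho(S_1\times S_2)$. Suppose that $k_1+k_2\ge2$, or that $k_1+k_2=1$ and $\omega(\eps)=o(\eps^{1/2})$. Then $\psi'\circ\rho=0$ on $S_1\times S_2$.
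\end{prop}
\begin{proof}
The statement is local. Form $V_\eps^i$ from $S_i,w_i,\varphi_i$ as in Lemma \ref{lem:var}. Since $\omega(\eps)\to0$, in both cases
\[
|\br{V_\eps^1,V_\eps^2}|\lesssim\eps^{(k_1+k_2)/2}\omega(\eps)=o(\eps).
\]
By \eqref{eq:first} and dominated convergence, $\eps^{-1}\br{V_\eps^1,V_\eps^2}$ tends to
\[
\int_{S_1\times S_2}w_1(x)w_2(y)\,\psi'(\rho(x,y))\iint\Lambda_{x,y}(a,b)\varphi_1(a)\varphi_2(b)\,da\,db\;dx\,dy.
\]
This vanishes for all $w_1,w_2$. Let $\varphi_1,\varphi_2$ run through a countable dense family of admissible functions. Lemma \ref{lem:mixed} then shows that $\psi'\circ\rho=0$ almost everywhere, and by continuity everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
In case (a) we may assume $\alpha<1$, and we fix $\beta\in(1/2,\alpha)$. In all three cases, $\psi\in C^1(0,\diam M)$ by Proposition \ref{prop:reg}. Suppose that $\psi'$ has no zero on some nonempty open interval $I\subset(\inj M,\diam M)$.

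There is a pair as in Lemma \ref{lem:hyp} with distance in $I$ in the following situations: when $M$ has no conjugate points, by Proposition \ref{prop:levels}; when $d=2$, by that proposition and Lemma \ref{lem:sard}; and for the metrics of Lemma \ref{lem:generic}. Proposition \ref{prop:strata} with $k_1=0$ and $k_2=d-1$ gives a contradiction. This proves (c), the first half of (b), and (a) for $d=2$.

Let $M$ be a compact symmetric space. In rank one, $\inj M=\diam M$. Otherwise let $T$ be a maximal flat torus. Every tangent vector can be moved into $T$ by an isometry, and a vector tangent to $T$ has the same cut time in $T$ as in $M$ (Sakai, 1977). So some value in $I$ is the distance of $x,y\in T$ such that $y-x$ is interior to a facet of the Voronoi cell of $T$. Short segments $S_1\ni x$ and $S_2\ni y$ parallel to this facet satisfy $S_1\times S_2\subset\cS$. Proposition \ref{prop:strata} with $k_1=k_2=1$ completes (b).

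It remains to prove (a) for $d\ge3$, where no smooth piece of $\cS$ is at hand. Take $x$ and $J\subset I$ from Proposition \ref{prop:levels}. For each $r\in J$ choose $y_r$ at distance $r$ from $x$ with $(x,y_r)\in\cS$. Fix a chart at $x$, and cover $M$ by countably many small coordinate balls. By \eqref{eq:first} and Lemma \ref{lem:mixed}, for each $r$ there are such a ball $B\ni y_r$, vectors $a,b\in\mathbb Q^d$ and a rational $\kappa>0$ with
\begin{equation}\label{eq:lower}
|\br{X(x+\eps a)-X(x),\,X(y_r+\eps b)-X(y_r)}|\ge\kappa\eps\quad\text{for }0<\eps<\kappa.
\end{equation}
There are only countably many choices, so one choice of $B,a,b,\kappa$ serves all $r$ in a set of positive outer measure. Fix a large $L$. For small $\eps$, this set contains points $r_1<\dots<r_n$ with gaps at least $L\eps$ and $n\asymp1/\eps$. Write $y_i$ for $y_{r_i}$, and put
\[
\xi=X(x+\eps a)-X(x),\qquad\eta_i=X(y_i+\eps b)-X(y_i).
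\]
Then $\|\xi\|^2,\|\eta_i\|^2\lesssim\eps^\alpha$. For $i\ne j$ we have $s:=\rho(y_i,y_j)\ge|i-j|L\eps$. Let $K=\psi'(\rho)\partial_b\rho$, where $\partial_b$ is the derivative in the first variable in the direction $b$. Then
\[
\br{\eta_i,\eta_j}=\int_0^\eps\{K(y_i+tb,y_j+\eps b)-K(y_i+tb,y_j)\}\,dt.
\]
As $L$ is large, all distances involved lie in $[s/2,2s]$, where $|\partial\rho|\lesssim1$ and $|\partial^2\rho|\lesssim1/s$. By \eqref{eq:scale},
\[
|\br{\eta_i,\eta_j}|\lesssim\eps^{1+\beta}s^{\alpha-1-\beta}+\eps^2s^{\alpha-2}\lesssim\frac{\eps^\beta}{|i-j|}.
\]
The Gram matrix of the $\eta_i$ therefore has operator norm $O(\eps^\beta\log(1/\eps))$. With \eqref{eq:lower} we obtain
\[
\eps\asymp n\kappa^2\eps^2\le\sum_{i=1}^n\br{\xi,\eta_i}^2\lesssim\eps^{\alpha+\beta}\log(1/\eps).
\]
Since $\alpha+\beta>1$, this fails as $\eps\to0$.
\end{proof}

\subsection{Optimality of Theorem \ref{thm:const}}

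\begin{prop}\label{prop:sharp}
The function $\psi(r)=1-\sqrt{\sin r}$ belongs to $\Psi(\mathbb{RP}^2,g)$ for all metrics $g$ in a $C^\infty$ neighbourhood of the round metric $g_0$ of curvature one.
\end{prop}
\begin{proof}
Let $K_g$ be the operator with kernel $\psi(\rho_g)$ with respect to the round area measure. Lifted to the sphere, the kernel of $K_{g_0}$ is $\sum_{k\ge1}c_k\br{x,y}^{2k}$, with $c_k>0$ and $c_k\asymp k^{-5/4}$. Each term is positive definite. The Legendre polynomials satisfy $P_{2n}(t)\ge1-n(2n+1)(1-|t|)$. So, for $k>n(2n+1)$, the eigenvalue $2\pi\int_{-1}^1t^{2k}P_{2n}(t)\,dt$ of $\br{x,y}^{2k}$ in degree $2n$ is $\gtrsim1/k$. Summing over these $k$ gives the lower bound $c\br n^{-5/2}$, that is,
\[
\br{K_{g_0}h,h}\gtrsim\|h\|_{H^{-5/4}}^2.
\]
It suffices to show that $K_g\to K_{g_0}$ in the operator norm from $H^{-5/4}$ to $H^{5/4}$ as $g\to g_0$. We split the kernel by a fixed partition of unity.

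Near the diagonal, $\sqrt{\sin\rho_g}$ is a smooth multiple of the fourth root of a positive definite quadratic form in $x-y$ with smooth coefficients. It is thus the kernel of a pseudodifferential operator of order $-5/2$ whose symbol depends continuously on $g$. Away from the diagonal and from $\{\rho_{g_0}=\pi/2\}$, the kernel converges in $C^\infty$.

Near $\{\rho_{g_0}=\pi/2\}$ we have $\rho_g=\sigma-|\tau|$, where $\sigma\pm\tau$ are the smooth distances from $x$ to $\pm y$ on the double cover. There
\[
\psi(\rho_g)=\frac{\psi(\sigma-\tau)+\psi(\sigma+\tau)}2+b_g|\tau|,\qquad
b_g=\frac{\psi(\sigma-\tau)-\psi(\sigma+\tau)}{2\tau}.
\]
The first term converges in $C^\infty$. Also $b_g\to0$ in $C^\infty$, because $\sigma\to\pi/2$. The kernel $b_g|\tau|$ is conormal to $\{\tau=0\}$ with an amplitude of order $-2$, so it defines a Fourier integral operator of order $-5/2$. Its canonical relation is close to that of the Funk transform, and is hence locally a canonical graph. Such an operator maps $H^s$ to $H^{s+5/2}$ (H\"ormander, 1985, Section 25.3). Its norm is controlled by finitely many derivatives of $b_g$, uniformly for $g$ near $g_0$, and so it tends to zero.
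\end{proof}

Multiply $g_0$ by a factor close to $1$ that equals $1$ on a projective line and exceeds $1$ elsewhere. Then $\inj M\le\pi/2<\diam M$, and the inequality $\inj M<\diam M$ persists for nearby metrics. The function of Proposition \ref{prop:sharp} is constant on no interval. Hence neither the condition $\alpha>1/2$ in Theorem \ref{thm:const}(a) nor the condition $d\ge3$ in (c) can be relaxed.

\begin{thebibliography}{99}
\bibitem{DC} Da Costa, N., Mostajeran, C., Ortega, J.-P., and Said, S. (2023). Invariant kernels on Riemannian symmetric spaces: a harmonic-analytic approach. arXiv:2310.19270.
\bibitem{Fe} Feragen, A., Lauze, F., and Hauberg, S. (2015). Geodesic exponential kernels: when curvature and linearity conflict. \emph{Proc. IEEE CVPR}, 3032--3042.
\bibitem{Ge} Ge, Y. (2026). Optimal differentiability of isotropic positive definite functions on even-dimensional spheres. arXiv:2608.26092.
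\bibitem{Ha} Hartman, P. (1964). Geodesic parallel coordinates in the large. \emph{Amer. J. Math.}, \textbf{86}, 705--727.
\bibitem{H1} H\"ormander, L. (1973). Oscillatory integrals and multipliers on $FL^p$. \emph{Ark. Mat.}, \textbf{11}, 1--11.
\bibitem{H2} H\"ormander, L. (1985). \emph{The Analysis of Linear Partial Differential Operators IV}. Springer, Berlin.
\bibitem{Li} Li, S. (2023). Gaussian kernels on non-simply-connected closed Riemannian manifolds are never positive definite. Preprint.
\bibitem{MS} Mattila, P. and Sj\"olin, P. (1999). Regularity of distance measures and sets. \emph{Math. Nachr.}, \textbf{204}, 157--162.
\bibitem{OA} OpenAI (2026). The metric Blaschke theorem. Preprint, github.com/openai/math.
\bibitem{Sa} Sakai, T. (1977). On cut loci of compact symmetric spaces. \emph{Hokkaido Math. J.}, \textbf{6}, 136--161.
\bibitem{Sc} Schoenberg, I.~J. (1938). Metric spaces and completely monotone functions. \emph{Ann. Math.}, \textbf{39}, 811--841.
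\bibitem{So} Sogge, C.~D. (2014). \emph{Hangzhou Lectures on Eigenfunctions of the Laplacian}. Princeton University Press.
\bibitem{Ve} Venet, N. (2016). Nonexistence of fractional Brownian fields indexed by cylinders. arXiv:1612.05983.
\bibitem{Zi} Ziegel, J. (2014). Convolution roots and differentiability of isotropic positive definite functions on spheres. \emph{Proc. Amer. Math. Soc.}, \textbf{142}, 2063--2077.
\end{thebibliography}

\end{document}
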